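\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\def\ko{\mathbbm k}
\def\dd{\mathbbm d}
\def\kA{\mathfrak A}
\def\kF{\mathcal F}
\def\bM{\mathbf M}
\def\bN{\mathbf N}
\def\mP{\mathbb P}
\def\mZ{\mathbb Z}
\def\pp{\partial}
\def\la{\lambda}
\def\La{\Lambda}
\def\de{\delta}
\def\BT{\textsf{BT}}
\def\kmod{\mbox{-}\mathsf{mod}}
\def\Br{\mathsf{Br}}
\def\Rep{\mathsf{Rep}}
\def\GL{\mathsf{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
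\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\def\smtr#1{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[Brick-tame and fully wild boxes]{Every triangular box is brick-tame\\ or fully wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Ringel's dichotomy for bricks over Roiter boxes and, more generally, over all solid-triangular boxes. If such a box with $n$ vertices is not fully wild, then in each vector dimension either there is at most one brick, or all bricks except at most $n-1$ belong to a single rational family. The bound is sharp. Every exception produces a rigid representation, so there are none if the Tits form vanishes. The description of bricks over \BT-boxes, due to Bodnarchuk and Drozd, follows as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the tame--wild theorem \cite{dr79,CB88}, the indecomposable representations of a Roiter box depend on at most one parameter unless the box is wild. For \emph{bricks}, the representations whose endomorphisms are scalar, the border lies elsewhere. Bodnarchuk and Drozd \cite{BD} singled out the \emph{\BT-boxes}, which occur in the theory of vector bundles on degenerate elliptic curves \cite{BDG} and in that of coadjoint orbits. These boxes are almost always wild. Yet their bricks of a given vector dimension, if there are any, form one family over the affine line \cite[Theorem~4.1]{BD}. The same paper records a conjecture of Ringel.

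\begin{conj}
A finite dimensional algebra or a Roiter box whose bricks of some vector dimension depend on more than one parameter is fully wild.
\end{conj}

A \BT-box is a solid-triangular box having at each vertex a loop with a prescribed differential, and the proof in \cite{BD} shows that this shape survives the reduction algorithm. Here we remove the \BT-condition altogether. Let $\kA$ be any solid-triangular box with $n$ vertices and Tits form $q$, and let $\dd$ be the vector dimension of a brick. If $q(\dd)>0$, this brick is unique. If $q(\dd)<0$, the box is fully wild. If $q(\dd)=0$, then \emph{all bricks of dimension $\dd$ except at most $n-1$ belong to one rational family}. Moreover, if $e$ exceptions are unavoidable, there are $e$ rigid representations with linearly independent vector dimensions. A nonzero rigid representation has positive Tits form, so there are no exceptions when $q$ vanishes. This explains why a single family suffices for \BT-boxes.

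In particular, the conjecture holds for boxes. We make no claim about its other half, concerning algebras with relations.

\begin{exam}\label{star}
Take vertices $0,1,\dots,p$, solid arrows $x_i,y_i:i\to0$ $(1\le i\le p)$ and dotted loops $v_1,\dots,v_{p-1}$ at $0$. Put $v_p=-v_1-\dots-v_{p-1}$ and
\[
 \pp(y_i)=v_ix_i,
\]
the other differentials being zero. For $p\ge5$ this Roiter box is wild, since the representations with all $y_i=0$ give the $p$-subspace problem. It has no solid loops, so it is not a \BT-box. Its Tits form is $\sum_i(d_0-d_i)^2\ge0$, so by our result it is brick-tame.

A representation of dimension $(1,\dots,1)$ is a brick if and only if no pair $(x_i,y_i)$ is zero and at most one $x_i$ is zero. The bricks with all $x_i\ne0$ are classified by $\tau=\sum_iy_i/x_i$. There are $p$ further bricks, all with $\tau=\infty$. By Lemma~\ref{section} below, no rational family omits fewer than $p=n-1$ bricks. Thus the bound is attained.
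\end{exam}

For quivers the dichotomy is classical, and the moduli of bricks were classified birationally by Schofield \cite{Sch01}. For tame algebras, families of bricks were studied by means of boxes in \cite{BPS}; see \cite{MP} for a survey. We borrow several ideas from the case of quivers. The passage from orthogonal bricks to full embeddings goes back to Ringel \cite{Ri76} (see also \cite[Proposition~3.2]{MP26}), and determinantal semi-invariants to Schofield \cite{Sch91}. The function $\tau$ generalizes the rational invariant of a Euclidean quiver \cite{Ri80}, and formula \eqref{tubes} generalizes the formula for the ranks of its tubes \cite{DR}. The cases $q(\dd)\ne0$ need only an adaptation of known arguments. Most of the work concerns $q(\dd)=0$, where every brick has to be accounted for, although the category is not abelian and the automorphism groups are not reductive.

Section~\ref{prel} contains the necessary facts on morphisms and extensions, including a construction of rigid representations. Section~\ref{bricks} treats orbits of bricks and the case $q(\dd)<0$. The main result, Theorem~\ref{main}, is stated and proved in Section~\ref{tits}. In Section~\ref{appl} we return to \BT-boxes and linear groups. The reduction algorithm is not used.

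\section{Preliminaries}\label{prel}

\subsection{Boxes}
The ground field $\ko$ is algebraically closed, of any characteristic. The results of this section also hold over its extensions. All boxes are free and normal \cite{dr01,BD}. Such a box $\kA$ is given by a finite biquiver $Q$, with vertex set $I$, solid arrows (of degree $0$) and dotted arrows (of degree $1$), together with a differential $\pp$ of degree $1$ on $\ko Q$ such that
\[
 \pp^2=0,\qquad \pp(xy)=\pp(x)y+(-1)^{|x|}x\pp(y).
\]
We always assume that $\kA$ is \emph{solid-triangular}: its solid arrows are numbered $a_1,\dots,a_r$ so that $\pp(a_l)$ involves no $a_m$ with $m\ge l$. No condition is imposed on the differentials of dotted arrows. Roiter boxes and \BT-boxes are solid-triangular. The \emph{Euler form} and the \emph{Tits form} on $\mZ^I$ are
\[
 \langle x,y\rangle=\sum_{i}x_iy_i+\sum_{v:i\dashrightarrow j}x_iy_j-\sum_{a:i\to j}x_iy_j,\qquad q(x)=\langle x,x\rangle .
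\]
We put $(x,y)=\langle x,y\rangle+\langle y,x\rangle$.

\subsection{Representations of boxes}
A representation $M$ consists of vector spaces $M_i$, possibly of infinite dimension, and linear maps $M(a):M_i\to M_j$ for the solid arrows $a:i\to j$. Set
\begin{align*}
 C^0(M,N)&=\bigoplus_i\Hom_\ko(M_i,N_i)\oplus\bigoplus_{v:i\dashrightarrow j}\Hom_\ko(M_i,N_j),\\
 C^1(M,N)&=\bigoplus_{a:i\to j}\Hom_\ko(M_i,N_j).
\end{align*}
The components of $S\in C^0(M,N)$ are denoted by $S_i$ and $S(v)$. We extend $S$ linearly to elements of degree $1$ by $S(p'up)=N(p')S(u)M(p)$, where $u$ is dotted and $p,p'$ are solid paths. Define $\de=\de_{M,N}:C^0\to C^1$ by
\[
 (\de S)(a)=N(a)S_i-S_jM(a)-S(\pp a).
\]
For $S\in C^0(M,N)$ and $S'\in C^0(N,L)$ define $S'S\in C^0(M,L)$ by
\[
 (S'S)_i=S'_iS_i,\qquad (S'S)(v)=S'_jS(v)+S'(v)S_i+(S'*S)(\pp v),
\]
where $(S'*S)(p_1u'p_2up_3)=L(p_1)S'(u')N(p_2)S(u)M(p_3)$. The category of representations has this product and the morphism spaces $\Hom(M,N)=\ker\de$. (Changing the sign of every $S(v)$ gives the equations for morphisms used in \cite{BD}.) A morphism is \emph{strict} if all $S(v)$ vanish. The finite dimensional representations form the category $\kA\kmod$.

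\begin{lemma}\label{leibniz}
If $\de S$ and $\de S'$ vanish on $a_1,\dots,a_{l-1}$ and $a_l:i\to j$, then
\[
 \de(S'S)(a_l)=(\de S')(a_l)S_i+S'_j(\de S)(a_l).
\]
\end{lemma}
\begin{proof}
For a path $p:i'\to j'$ in $a_1,\dots,a_{l-1}$ we have $N(p)S_{i'}-S_{j'}M(p)=S(\pp p)$, and likewise for $S'$. Hence, if $w=p'up:i\to j$ with $p,p'$ such paths,
\[
 (S'S)(w)=S'_jS(w)+S'(w)S_i+(S'*S)(\pp w).
\]
By linearity this holds for $w=\pp a_l$, and then $\pp w=0$.
\end{proof}

Call $S$ \emph{nondegenerate} if all $S_i$ are bijective. Given $M$ and a nondegenerate $S$, the equation $\de_{M,N}S=0$ determines $N(a_1),N(a_2),\dots$ one after another. We denote the resulting representation $N$ by $S\cdot M$.

\subsection{Extensions}
Put $\Ext(M,N)=C^1(M,N)/\im\de$. For finite dimensional representations of vector dimensions $x,y$,
\[
 \dim\Hom(M,N)-\dim\Ext(M,N)=\langle x,y\rangle .
\]
We call $M$ \emph{rigid} if $\Ext(M,M)=0$.

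For $\xi\in C^1(L,M)$ let $E_\xi$ be the representation with matrices $\smtr{M(a)&\xi(a)\\0&L(a)}$, and let $\xi(p)$ be the upper right block of $E_\xi(p)$. If $S:M\to M'$ and $S':L\to L'$ are morphisms, then $\smtr{S&H\\0&S'}$ is a morphism $E_\xi\to E_{\xi'}$ exactly when $S\xi-\xi'S'=\de H$, where, for $\pp a=\sum\la p'up$,
\begin{equation}\label{act}
\begin{split}
 (S\xi)(a)&=S_j\xi(a)+\textstyle\sum\la M'(p')S(u)\xi(p),\\
 (\xi'S')(a)&=\xi'(a)S'_i-\textstyle\sum\la\,\xi'(p')S'(u)L(p).
\end{split}
\end{equation}
Composing such triangular morphisms, one sees that \eqref{act} makes $\Ext$ a functor in each variable. The strict morphisms $M\to E_\xi\to L$ give, in either variable, short exact sequences of the complexes $C^0\to C^1$. So we have the usual six-term exact sequences for $\Hom$ and $\Ext$. The connecting map $\Hom(X,L)\to\Ext(X,M)$ is $h\mapsto\xi h$.

Over a Roiter box every nondegenerate morphism is invertible. For solid-triangular boxes the following substitute is enough.

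\begin{lemma}\label{inverse}
Let $S:M\to N$ be a nondegenerate morphism.
\begin{enumerate}
\item If $H$ is an element of $C^0$ such that $SH$ or $HS$ is a morphism, then $H$ is a morphism.
\item There is a morphism $S':N\to M$ with $S'_i=S_i^{-1}$ such that $SS'$ acts as the identity on $\Ext(N,-)$ and $\Ext(-,N)$.
\item If $L,M$ are finite dimensional, then $\dim\Hom(L,M)=\dim\Hom(L,N)$ and $\dim\Hom(M,L)=\dim\Hom(N,L)$. If also $\End M=\ko$, then $S$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Lemma~\ref{leibniz} by induction on $l$.

(2) Start with any $S'\in C^0(N,M)$ with $S'_i=S_i^{-1}$. If $\de S'$ vanishes on $a_1,\dots,a_{l-1}$, then $\de(2S'-S'(SS'))$ vanishes on $a_1,\dots,a_l$ by Lemma~\ref{leibniz}. After $r$ such replacements $S'$ is a morphism. The morphism $\nu=1-SS'$ has $\nu_i=0$, so both its actions \eqref{act} are strictly triangular, and $\nu^r$ acts as zero on $\Ext$. Replace $S'$ by $S'(1+\nu+\dots+\nu^{r})$.

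(3) By (1), the map $H\mapsto\de_{L,N}(SH)$ has the same kernel as $\de_{L,M}$, whence $\rk\de_{L,M}\le\rk\de_{L,N}$. Using $S'$ we get equality. The other variable is treated in the same way. If $\End M=\ko$, it follows that $\End N=\ko$, so $S'S=1$ and $SS'=1$.
\end{proof}

\subsection{Rigid kernels}
The next lemma will be applied to representations of infinite dimension.

\begin{lemma}[Rigid Kernel]\label{kernel}
Let $Y$ and $J$ be rigid, and let $\pi:Y\to J$ be a morphism such that all $\pi_i$ are surjective and
\[
 \Hom(Y,J)=(\End J)\pi+\pi(\End Y).
\]
Then there is a rigid representation $T$ with $T_i=\ker\pi_i$.
\end{lemma}
\begin{proof}
Choose linear sections $\sigma_i$ of $\pi_i$. Set $S_i=1$, $S(v)=\sigma_j\pi(v)$ for $v:i\dashrightarrow j$, and $Y'=S\cdot Y$. Let $\pi'\in C^0(Y',J)$ have $\pi'_i=\pi_i$ and $\pi'(v)=0$. Then $\pi'S=\pi$, so $\pi'$ is a strict morphism by Lemma~\ref{inverse}(1). Thus the spaces $\ker\pi_i$ form a subrepresentation $\iota:T\to Y'$, and $Y'=E_\zeta$ for some $\zeta\in C^1(J,T)$.

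Take $S'$ as in Lemma~\ref{inverse}(2). Since $SS'$ factors through $Y$, the equality $\Ext(Y,Y)=0$ gives first $\Ext(Y',Y)=0$ and then $\Ext(Y',Y')=0$. Hence $\Ext(T,Y')=0$, so every element of $\Ext(T,T)$ equals $\zeta h$ for some $h:T\to J$. As $J$ is rigid, $h=g\iota$ for some $g:Y'\to J$. Write $gS=\alpha\pi+\pi\gamma$. Since $\zeta\pi'=0$, we have in $\Ext(Y',T)$
\[
 \zeta g=\zeta gSS'=\zeta\alpha\pi'SS'+\zeta\pi'S\gamma S'=\zeta\alpha\pi'.
\]
Therefore $\zeta h=\zeta\alpha\pi'\iota=0$.
\end{proof}

\section{Bricks}\label{bricks}

A \emph{brick} is a finite dimensional representation $M$ with $\End M=\ko$. Let $\Br(\dd)$ be the set of isomorphism classes of bricks of vector dimension $\dd$. A \emph{representation over an algebra} $R$ is a collection $\bM$ of matrices $\bM(a)$ over $R$. It defines an exact functor $X\mapsto\bM\otimes_RX$ from $R$-modules to representations of $\kA$.

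\begin{defin}[cf.\ \cite{BD}]
A \emph{rational family of bricks} is a representation $\bM$ over an algebra $\ko[t,f^{-1}]$ whose specializations $\bM(\la)$, $f(\la)\ne0$, are pairwise non-isomorphic bricks. The box is \emph{brick-tame} if each $\Br(\dd)$ is covered, up to a finite set, by finitely many such families. It is \emph{fully wild} if for every finitely generated algebra $\La$ there is a representation over $\La$ defining a fully faithful functor $\La\kmod\to\kA\kmod$.
\end{defin}

Fix $\dd$ with $\Br(\dd)\ne\emptyset$ and disregard the vertices with $d_i=0$. Let $\Rep$ be the affine space of representations on the spaces $\ko^{d_i}$, and let $B\subseteq\Rep$ be the open set of bricks. Let $G$ be the variety of nondegenerate elements of $C^0$. It is irreducible, $\dim G-\dim\Rep=q(\dd)$, and $(S,M)\mapsto S\cdot M$ is a regular map. Although $G$ need not be a group, the \emph{orbits} $G\cdot M$ partition $\Rep$ by Lemma~\ref{inverse}, and the orbit of a brick is its isomorphism class. Call a union of orbits \emph{stable}. The closure of a stable set is stable. So are its irreducible components, since $G$ is irreducible and contains $1$.

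\begin{lemma}\label{orbit}
Let $M\in B$.
\begin{enumerate}
\item The orbit of $M$ is irreducible, closed in $B$, and of codimension $1-q(\dd)=\dim\Ext(M,M)$.
\item If $\xi\in C^1(M,M)\setminus\im\de$, then $\Hom(M,M+t\xi)=0$ for almost all $t\in\ko$. If also $q(\dd)=0$, then $\det\de_{M,M+t\xi}$ has a simple zero at $t=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The fibres of $G\to G\cdot M$ are copies of $\ko^\times$, which gives the codimension. If a brick lies in the closure of $G\cdot M$, its orbit is therefore dense and constructible in this closure, so it meets $G\cdot M$.

(2) Choose a basis $1,H_1,H_2,\dots$ of $C^0$. We have $\de_{M,M+t\xi}(1)=t\xi$, and the vectors $\xi,\de_{M,M+t\xi}H_1,\de_{M,M+t\xi}H_2,\dots$ are linearly independent at $t=0$.
\end{proof}

A nonzero rational function $f$ on $\Rep$ is a \emph{semi-invariant of weight} $\theta$ if
\[
 f(S\cdot M)=\chi_\theta(S)f(M),\qquad \chi_\theta(S)=\textstyle\prod_i(\det S_i)^{\theta_i}.
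\]
Taking $S$ scalar we get $\theta\cdot\dd=0$.

\begin{lemma}\label{semi}
A nonzero polynomial with stable zero set is a semi-invariant. This remains true if it depends polynomially on further parameters. The irreducible factors of a rational semi-invariant are semi-invariants.
\end{lemma}
\begin{proof}
For the first two claims we may suppose $f$ irreducible. The functions $f(S\cdot M)$ and $f(M)$ have the same zeros, so the former is a unit times a power of the latter. The units are the constant multiples of the $\chi_\theta$. Setting $S=1$ shows that the exponent and the constant equal $1$. Finally, if $f_1/f_2$ is a semi-invariant in lowest terms, then $f_m(M)$ divides $f_m(S\cdot M)$. Thus the zero sets of $f_1$ and $f_2$, and their components, are stable.
\end{proof}

\begin{prop}\label{wild}
If $q(\dd)<0$, then $\kA$ is fully wild.
\end{prop}
\begin{proof}
Let $x_1,\dots,x_m$ generate $\La$. By Lemma~\ref{orbit}, the condition $\Hom(M,N)=0$ defines a nonempty open subset of $B\times B$. So there are bricks $M^0,\dots,M^m,N^1,N^2$ in $B$ with no nonzero morphisms between different ones. As $q(\dd)<0$, we can choose $\xi_{kl}\in C^1(N^l,M^k)\setminus\im\de$. Put $x_{k1}=1$ for all $k$, $x_{02}=1$, and $x_{k2}=x_k$ for $k\ge1$. To a $\La$-module $X$ attach the representation $E_\xi$, where
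\[
 \xi=(\xi_{kl}\otimes x_{kl})\in C^1\Big(\bigoplus_lN^l\otimes X,\ \bigoplus_kM^k\otimes X\Big).
\]
Let $\smtr{S^{11}&S^{12}\\S^{21}&S^{22}}$ be a morphism between the representations attached to $X$ and $X'$. Then $S^{21}$ is a morphism, hence zero. It follows that $S^{11}$ and $S^{22}$ are morphisms, so $S^{11}=\bigoplus1\otimes f_k$ and $S^{22}=\bigoplus1\otimes g_l$ for linear maps $f_k,g_l:X\to X'$. The remaining equation is
\[
 \de S^{12}=\big(\xi_{kl}\otimes(f_kx_{kl}-x_{kl}g_l)\big).
\]
It forces $f_kx_{kl}=x_{kl}g_l$, and then $S^{12}=0$. Thus all $f_k$ and $g_l$ are equal to one $\La$-homomorphism.
\end{proof}

\section{Bricks and the Tits form}\label{tits}

\begin{theorem}\label{main}
Let $\kA$ be a solid-triangular box, let $\Br(\dd)\ne\emptyset$, and let $n$ be the number of vertices in the support of $\dd$. Then $q(\dd)\le1$, and the following hold.
\begin{enumerate}
\item If $q(\dd)=1$, then $\Br(\dd)$ has one element.
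\item If $q(\dd)<0$, then $\kA$ is fully wild.
\item If $q(\dd)=0$, there is a map $\tau:\Br(\dd)\to\mP^1$ with finite fibres, of cardinalities $p_\la$ equal to $1$ for almost all $\la$, such that:
\begin{enumerate}
\item For any coordinate on $\mP^1$, any cofinite $U\subseteq\ko$ and any choice of bricks $M_\la\in\tau^{-1}(\la)$ $(\la\in U)$, there is a rational family $\bM$ over $U$ with $\bM(\la)\simeq M_\la$.
\item If $\beta$ is the number of irreducible hypersurfaces in $\Rep\setminus B$, then
\begin{equation}\label{tubes}
 \sum_{\la\in\mP^1}(p_\la-1)=n-2-\beta .
\end{equation}
\item Let $e$ be the least number of elements of $\Br(\dd)$ omitted by a rational family. There are rigid representations of vector dimensions $x^1,\dots,x^e$, supported within the support of $\dd$, such that $(\dd,x^k)=0$ and $\dd,x^1,\dots,x^e$ are part of a basis of $\mZ^I$.
\end{enumerate}
In particular, $\dd$ is indivisible and $e\le n-1$. If $q(x)\le0$ for all $x$ supported within the support of $\dd$ with $(\dd,x)=0$, then all bricks of dimension $\dd$ belong to one rational family.
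\end{enumerate}
\end{theorem}

\begin{coro}\label{dich}
For a solid-triangular box, in particular for a Roiter box, the following are equivalent: it is brick-tame; it is not fully wild; the Tits form is non-negative on the vector dimensions of all bricks.
\end{coro}

We divide the proof into lemmas. \emph{Throughout them $q(\dd)=0$ and $B\ne\emptyset$.} Then each orbit $O\subseteq B$ is cut out in $B$ by an irreducible polynomial $f_O$, which is a semi-invariant; let $\theta_O$ be its weight. The matrix $\de_{M,N}$ is square. By Lemmas~\ref{inverse}(3), \ref{orbit} and~\ref{semi}, the polynomial
\[
 \Delta(M,N)=\det\de_{M,N}
\]
is nonzero, and it and all its factors are semi-invariant in each variable. Testing on strict isomorphisms, we find that $\Delta$ has weight $\langle-,\dd\rangle$ in $M$ and weight $-\langle\dd,-\rangle$ in $N$.

\begin{lemma}[Pencil]\label{pencil}
There are coprime polynomials $g,h$ on $\Rep$ such that
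\[
 \Delta(M,N)=\big(g(M)h(N)-h(M)g(N)\big)\,\Psi(M,N),
\]
where $\Psi$ is a polynomial with $\Psi(M,M)\ne0$ for all $M\in B$. The function $\tau=g/h$ is a smooth morphism $B\to\mP^1$. Each fibre is a finite union of orbits, and almost every fibre is a single orbit.
\end{lemma}
\begin{proof}
Let $m=\dim\Rep$. The set $\Gamma$ of pairs of isomorphic bricks is the image of $G\times B$, so it is irreducible and constructible, of dimension $2m-1$. Its closure is defined by an irreducible polynomial $\Phi$, and $\Delta=\Phi\Psi$. Since $\Phi(M,M)=0$, Lemma~\ref{orbit}(2) shows, for every $M\in B$, that $\Psi(M,M)\ne0$ and that $\Phi(M,\cdot)$ has nonzero differential at $M$.

The set $\overline\Gamma\setminus\Gamma$ has dimension at most $2m-2$. So for general $M$, with orbit $O$, the hypersurface $\Phi(M,\cdot)=0$ is the closure of $O$, and $\Phi(M,\cdot)$ is proportional to $f_O$. Let $c_k(M)$ be the coefficients of $\Phi(M,\cdot)$. For general $M$ their ratios depend only on the orbit and determine it. They therefore generate a subfield of $\ko(\Rep)$ of transcendence degree $1$. By the general form of L\"uroth's theorem \cite{Ig}, any such subfield is $\ko(g/h)$ for some coprime polynomials $g,h$.

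Thus $(c_k)$ is proportional to $(\gamma_k(g,h))$, where the $\gamma_k$ are binary forms of equal degree without common zero. Neither collection of polynomials has a common factor, so we may assume $c_k=\gamma_k(g,h)$. In other words $\Phi(M,N)=P(g(M),h(M))$, where $P(x,y)$ is a binary form whose coefficients are polynomials in $N$. As $\Phi(N,N)=0$, Gauss' lemma shows that $xh(N)-yg(N)$ divides $P$. Since $\Phi$ is irreducible, it equals $g(M)h(N)-h(M)g(N)$ up to a constant.

The nonvanishing of the differential of $\Phi(M,\cdot)$ at $M$ now says that $\tau$ is defined and smooth at each $M\in B$. It is constant on orbits, which have codimension $1$, and the fibre through a general $M$ is the orbit of $M$.
\end{proof}

Let $B'\subseteq B$ be the open set formed by the fibres with $p_\la=1$. The map $G\times B'\to B'\times_{\mP^1}B'$ is surjective, and $\Hom$ commutes with extension of scalars. Hence, for every field $K\supseteq\ko$ and $M,N\in B'(K)$,
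\begin{equation}\label{iso}
 \tau(M)=\tau(N)\ \Longrightarrow\ N=S\cdot M\ \text{ for some } S\in G(K).
\end{equation}
A \emph{section} is a point $\bM$ of $B$, over a ring of functions or of power series on $\mP^1$, such that $\tau(\bM)$ is the coordinate $t$. Since $\tau$ is smooth, a section over $\ko[[z]]$ passes through every brick $M$, where $z$ is a local parameter at $\tau(M)$. If $O$ is the orbit of $M$, then $f_O$ has order $1$ along such a section.

\begin{lemma}\label{section}
Statement \textup{(3a)} holds. Moreover,
\[
 e=\varepsilon+\sum_{p_\la>0}(p_\la-1),
\]
where $\varepsilon=1$ if $\tau$ is surjective and $\varepsilon=0$ otherwise.
\end{lemma}
\begin{proof}
We first find a section over $F=\ko(t)$. A line transversal to a fibre of $\tau$ gives a point $\bM\in B'(L)$ with $\tau(\bM)=t$, for some finite Galois extension $L/F$. By \eqref{iso} there are isomorphisms $S^\sigma:\sigma\bM\to\bM$ for $\sigma\in\mathrm{Gal}(L/F)$, unique up to scalars. The Brauer group of $F$ is trivial by Tsen's theorem, so they can be rescaled to satisfy the cocycle condition. By Hilbert's Theorem~90, after a change of bases all $S^\sigma_i=1$.

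Suppose that the matrices $\bM(a_1),\dots,\bM(a_{l-1})$ have entries in $F$. For $m\le l$ we have
\[
 S^\sigma(\pp a_m)=\bM(a_m)-\sigma\bM(a_m),
\]
and the left side is a linear function of the $S^\sigma(v)$ whose coefficients do not depend on $\sigma$. Take $c\in L$ of trace $1$ and set $S_i=1$, $S(v)=-\sum_\sigma\sigma(c)S^\sigma(v)$. By induction on $m\le l$,
\[
 (S\cdot\bM)(a_m)=\sum_\sigma\sigma\big(c\,\bM(a_m)\big).
\]
This matrix has entries in $F$, and it equals $\bM(a_m)$ if $m<l$. Replace $\bM$ by $S\cdot\bM$ and $S^\sigma$ by $SS^\sigma(\sigma S)^{-1}$. After $r$ steps we obtain a section over $F$.

This section is regular and takes the prescribed values on a cofinite subset $U'\subseteq U$. We add the remaining points $\la\in U$ one at a time. Put $z=t-\la$ and take a section $\bN$ over $\ko[[z]]$ through $M_\la$. By \eqref{iso}, $\bN=S\cdot\bM$ with $S\in G(\ko((z)))$. Changing bases in $\bN$, we may assume that every $\det S_i$ is a power of $z$. Then $S_i$ is a product of elementary matrices and a diagonal matrix of powers of $z$. Hence $S$ is a $z$-adic limit of elements $S'\in G(\ko[z^{\pm1}])$. For $S'$ close enough to $S$, the section $S'\cdot\bM$ is regular at $\la$ with value $M_\la$. On $U'$ it is regular and gives the same isomorphism classes as $\bM$. This proves (3a).

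Choose the coordinate so that $p_\infty=\varepsilon$, and choose a brick in each nonempty fibre over $\ko$. By (3a) we get a family omitting the stated number of bricks. Conversely, for any rational family $\bM$ in $\Br(\dd)$, the map $\la\mapsto\tau(\bM(\la))$ is injective outside a finite set, so it extends to a bijection of $\mP^1$. Thus the family contains at most one brick of each fibre, and it misses at least one point of $\mP^1$.
\end{proof}

\begin{lemma}\label{indiv}
The vector $\dd$ is indivisible.
\end{lemma}
\begin{proof}
Let $m$ divide all $d_i$, and let $\bM$ be a section over $\ko(t)$. Take a central division algebra $D$ of degree $m$ over some field $K\supseteq\ko$, with a finite Galois splitting field $L$. A representation of dimension $\dd/m$ over $D$ can be viewed as a representation $P$ over $K$. It also gives a point $N\in\Rep(L)$ with $P\otimes_KL\simeq N^m$. These points are Zariski dense, so we may suppose that $N\in B'(L)$ and that $\bM$ is defined at $\tau(N)$ with value in $B'$. By the Skolem--Noether theorem $N$ is isomorphic to its Galois conjugates, so $\tau(N)\in K$. By \eqref{iso}, the representation $M=\bM(\tau(N))$, defined over $K$, becomes isomorphic to $N$ over $L$. Hence $\dim_K\Hom(M,P)=m$. But $\Hom(M,P)$ is a $D$-module, so $m^2$ divides $m$.
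\end{proof}

\begin{lemma}\label{count}
Formula \eqref{tubes} holds.
\end{lemma}
\begin{proof}
Let $\bM$ be a section over $\ko(t)$. By \eqref{iso}, the generic point $N$ of $\Rep$ equals $S\cdot\bM(\tau(N))$, where $S$ is rational in $N$ and unique up to a scalar. Thus the semi-invariants of weight $0$ are the nonzero elements of $\ko(\tau)$. Also every $\theta$ with $\theta\cdot\dd=0$ is a weight, namely that of $\chi_\theta(S)$. So the weights form a group of rank $n-1$.

By Lemma~\ref{semi}, the group of semi-invariants modulo constants is free on the $f_O$ and the equations of the $\beta$ hypersurfaces outside $B$. Take a finite nonempty set $Z\subset\mP^1$ outside which $p_\la=1$. Let $W$ be the subgroup generated by these $\beta$ equations and the $f_O$ with $\tau(O)\in Z$. Multiplying by a function of $\tau$, we can move any semi-invariant into $W$. A function of $\tau$ lies in $W$ exactly when its zeros and poles are in $Z$. Comparing ranks,
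\[
 \beta+\sum_{\la\in Z}p_\la=(n-1)+(|Z|-1).\qedhere
\]
\end{proof}

Now fix a coordinate with $p_\infty=\varepsilon$ and \emph{select} one orbit in each nonempty fibre over $\ko$. Call the other $e$ orbits in $B$ \emph{omitted}.

\begin{lemma}[Omitted Bricks]\label{omit}
For every omitted orbit $O$ there is a rigid representation of vector dimension $x$, supported within the support of $\dd$, such that $(\dd,x)=0$, $\theta_O\cdot x=1$, and $\theta_{O'}\cdot x=0$ for every omitted $O'\ne O$.
\end{lemma}
\begin{proof}
We begin with a way to compute $\Hom$ and $\Ext$. Let $\bM,\bN$ be sections over rings $R_1,R_2$, let $X_k$ be an $R_k$-module, and put $H=\Hom_\ko(X_1,X_2)$. The map $\de$ for the pair $\bM\otimes X_1$, $\bN\otimes X_2$ is the matrix $\de_{\bM,\bN}$, with entries in $R_1\otimes_\ko R_2$, acting on columns over $H$. Suppose that $H$ is compatibly a module over a polynomial or power series ring in two variables, in which $\Delta(\bM,\bN)$ is a unit times the equation $w$ of a smooth curve. Then this matrix is locally equivalent to $\mathrm{diag}(w,1,\dots,1)$. Consequently:
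\begin{itemize}
\item[(E)] $\Ext(\bM\otimes X_1,\bN\otimes X_2)=0$ if $wH=H$;
\item[(H)] $\Hom(\bM\otimes X_1,\bN\otimes X_2)=\{\varphi\eta\mid\eta\in H,\ w\eta=0\}$ if $\varphi$ generates the kernel of $\de_{\bM,\bN}$ modulo $w$.
\end{itemize}

Let $z$ be a local parameter at $\tau(O)$, $R=\ko[[z]]$, $K=\ko((z))$, and let $P=K/R$ be the Pr\"ufer module. As $z$ is locally nilpotent on $P$, the space $\End_\ko P$ is a module over $\ko[[z_1,z_2]]$. The element $z_1-z_2$ acts on it with kernel $\End_RP=R$ and cokernel $\Ext^1_{\ko[z]}(P,P)=0$. By Lemma~\ref{pencil}, $\Delta(\bN(z_1),\bN(z_2))$ is a unit times $z_1-z_2$ for every section $\bN$ over $R$. So $\bN\otimes P$ is rigid by (E).

\smallskip
\emph{Case 1: $\tau(O)\ne\infty$.} Take sections $\bM,\bN$ over $R$ with $N=\bN(0)\in O$ and with $M=\bM(0)$ in the selected orbit of the same fibre. By \eqref{iso}, the morphisms $\bM\to\bN$ over $R$ form a free module $R\varphi$, and $\varphi\in G(K)$. Put $x_i=\ord\det\varphi_i$. Since $\bN=\varphi\cdot\bM$, every semi-invariant polynomial $f$ of weight $\theta$ satisfies
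\begin{equation}\label{order}
 \theta\cdot x=\ord f(\bN)-\ord f(\bM).
\end{equation}
Taking $f=f_{O'}$ we get the required values of $\theta_{O'}\cdot x$ for all omitted $O'$.

For a general $M'\in\Rep$, the polynomials $\Delta(M',\cdot)$, $\Delta(\cdot,M')$ and $\Psi(M',\cdot)$ vanish neither at $M$ nor at $N$, by Lemma~\ref{pencil}. Applied to the first two, \eqref{order} gives $\langle\dd,x\rangle=\langle x,\dd\rangle=0$. Applied to the third, of weight $\theta$, it shows that $\chi_\theta(\varphi)$ is a unit of $R$. Therefore
\[
 \Psi(\bM(z_1),\bN(z_2))=\chi_\theta(\varphi(z_2))\,\Psi(\bM(z_1),\bM(z_2))
\]
is a unit, and $\Delta(\bM(z_1),\bN(z_2))$ is a unit times $z_1-z_2$.

Let $\pi:Y=\bM\otimes P\to J=\bN\otimes P$ be induced by $\varphi$. By (H), $\Hom(Y,J)=R\pi$. Each $\pi_i$ is surjective with kernel of dimension $x_i$. So Lemma~\ref{kernel} gives a rigid representation of dimension $x$.

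\smallskip
\emph{Case 2: $\tau(O)=\infty$.} Then $\tau$ is surjective. Put $z=1/t$. By Lemma~\ref{section} there are sections $\bM$ over $\ko[t]$ and $\bN$ over $\ko[z]$ whose values lie in the selected orbits, except that $\bN(0)\in O$. Substitute these sections into $\Psi$. As the zero set of $\Psi$ is stable in each variable, the four resulting zero sets glue to a subset of $\mP^1\times\mP^1$. It is locally given by one equation and misses the diagonal. Every curve in $\mP^1\times\mP^1$ meets the diagonal, so this subset is empty. Thus, up to nonzero constants,
\begin{equation}\label{global}
\begin{gathered}
 \Delta(\bM(t_1),\bM(t_2))=t_1-t_2,\\
 \Delta(\bM(t),\bN(z))=\Delta(\bN(z),\bM(t))=1-tz,
\end{gathered}
\end{equation}
where $t$ and $z$ are treated as independent variables.

Let $Y$ be $\bM$ regarded as a representation over $\ko$, and let $J=\bN\otimes P$. Then $Y$ is rigid by (E), because $\Ext^1_{\ko[t]}(\ko[t],\ko[t])=0$. Let $\varphi\in G(\ko(t))$ generate the module of morphisms $\bM\to\bN$ over $\ko[t^{\pm1}]$. A linear map $\eta:\ko[t]\to P$ is killed by $1-tz$ if and only if $\eta(t^k)=z\eta(t^{k+1})$ for all $k$, that is, if and only if it is induced by multiplication by some $c\in K$. By (H), $\Hom(Y,J)$ consists of the morphisms induced by $c\varphi$, $c\in K$.

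Let $\pi$ be induced by $z^m\varphi$. Since $K=R+\ko[t]$, we have $\Hom(Y,J)=R\pi+\pi\ko[t]$. The kernel and cokernel of $\pi_i:\ko[t]^{d_i}\to P^{d_i}$ are $H^0$ and $H^1$ of the $m$-th twist of a vector bundle on $\mP^1$ of rank $d_i$ and degree $\ord\det\varphi_i$. So for large $m$ the map $\pi_i$ is surjective, with kernel of dimension
\[
 x_i=\ord\det\varphi_i+(m+1)d_i .
\]
Lemma~\ref{kernel} gives a rigid representation of dimension $x$.

Formula \eqref{order}, with orders taken in $z$, still holds, because $\theta\cdot\dd=0$. For an omitted $O'$ the polynomial $f_{O'}(\bM)\in\ko[t]$ has no roots, so it is constant. The order of $f_{O'}(\bN)$ is $1$ if $O'=O$ and $0$ otherwise. This gives the values of $\theta_{O'}\cdot x$. Finally, apply \eqref{order} to $\Delta(\bM(0),\cdot)$ and $\Delta(\cdot,\bM(0))$. By \eqref{global} we get $-\langle\dd,x\rangle=\langle x,\dd\rangle=1$, so $(\dd,x)=0$.
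\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{orbit}(1), $q(\dd)\le1$, and if $q(\dd)=1$ the orbit of any brick is the whole of $B$. Statement (2) is Proposition~\ref{wild}.

Let $q(\dd)=0$. Lemma~\ref{pencil} provides $\tau$, and Lemmas~\ref{section} and~\ref{count} give (3a) and (3b). Let $\theta^1,\dots,\theta^e$ be the weights of the omitted orbits, and $x^1,\dots,x^e$ the vectors of Lemma~\ref{omit}. The matrix $(\theta^k\cdot x^l)$ is the identity, so
\[
 \mZ^I=\mZ x^1\oplus\dots\oplus\mZ x^e\oplus\textstyle\bigcap_k\ker\theta^k .
\]
By Lemma~\ref{indiv}, $\dd$ is an indivisible element of the last summand. This proves (3c), and hence $e+1\le n$. The final assertion holds because $q(x^k)$ is the dimension of the endomorphism algebra of a nonzero rigid representation, so it is positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dich}]
If $q\ge0$ on bricks, then $\kA$ is brick-tame by the theorem. It is not fully wild: the one-dimensional $\ko[x,y]$-modules would give a two-parameter family of distinct orbits in some $B$, whereas these orbits have codimension at most $1$.

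If $q(\dd)<0$ for some brick, then $\kA$ is fully wild. It is not brick-tame: the orbits in $B$ have codimension at least $2$, so finitely many one-parameter families cannot cover $B$.
\end{proof}

Example~\ref{star} shows that the bound $n-1$ cannot be lowered. The next two examples mark further limits of the theorem.

\begin{exam}\label{local}
Take one vertex, solid loops $a,b$ and a dotted loop $v$, with the single nonzero differential $\pp b=f(a)v$, where $0\ne f\in\ko[t]$. Here $q=0$, so all bricks are one-dimensional by Lemma~\ref{indiv}. They are classified by the value of $a$, which can be any non-root of $f$. Thus every algebra $\ko[t,f^{-1}]$ is needed, even when the Tits form vanishes.
\end{exam}

\begin{exam}
Case (1) can occur infinitely often when the other two do not occur at all. Take solid arrows $a,b,c:1\to2$ and a dotted arrow $v:2\dashrightarrow1$, with the single nonzero differential $\pp c=avb-bva$. Then $q(\dd)=(d_1-d_2)^2$. A general representation of dimension $(m,m)$ has the endomorphism $S_i=0$, $S(v)=M(a)^{-1}$, so there are no bricks of this dimension.

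On the other hand, let $M_1,M_2$ be the spaces of forms in $x,y$ of degrees $m-1$ and $m$, and let $a,b,c$ act as $x,y,0$. For an endomorphism $S$ the pair $(S_1,S_2)$ is scalar, and $u=S(v)$ satisfies $xu(yf)=yu(xf)$. Hence $u(xf)=xu'(f)$ and $u(yf)=yu'(f)$, where $u'$ satisfies the same equation in degree one less. By induction $u=0$, so $M$ is a brick. This Roiter box therefore has infinitely many bricks, no two of the same vector dimension. So the analogue for boxes of the second brick-Brauer--Thrall conjecture (see \cite{MP}) is false.
\end{exam}

\section{\BT-boxes and linear groups}\label{appl}

A simple condition on the differential rules out both omitted bricks and the localization seen in Example~\ref{local}.

\begin{prop}\label{trace}
Suppose that $\kA$ has a solid loop $c_i$ at every vertex and that $\sum_i\pp c_i$ is a linear combination of commutators in $\ko Q$. If $\Br(\dd)\ne\emptyset$ and $q(\dd)\ge0$, then $q(\dd)=0$ and $\Br(\dd)$ is a single rational family. If the $c_i$ do not occur in the differentials of solid arrows, this family can be taken over $\ko[t]$.
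\end{prop}
\begin{proof}
For a finite dimensional $T\ne0$, the linear form $\xi\mapsto\sum_i\tr\xi(c_i)$ on $C^1(T,T)$ is nonzero and vanishes on $\im\de$. So $T$ is not rigid. This gives $q(\dd)=0$, and $e=0$ by Theorem~\ref{main}.

For the last claim, use Lemma~\ref{indiv} to find $i$ with $d_i\ne0$ in $\ko$. Let $\xi(c_i)=1$ and let $\xi$ vanish on the other arrows. For $M\in B$, all $M+\la\xi$ are bricks, and $\xi\notin\im\de_{M,M}$. By Lemmas~\ref{orbit}(2) and~\ref{pencil}, the map $\la\mapsto\tau(M+\la\xi)$ is not constant, so it misses at most one point of $\mP^1$. Since $e=0$, Lemma~\ref{section} shows that $\tau$ is a bijection of $\Br(\dd)$ onto an affine line, and provides the family.
\end{proof}

In a \BT-box \cite{BD} there is a distinguished solid loop $c_i$ at each vertex. Every other solid arrow $b$ has its own dotted partner $\tilde b$ of opposite direction, with $\tilde{\tilde b}=b$, and
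\[
 \pp c_i=\sum_x(-1)^{|x|}x\tilde x ,
\]
where $x$ runs over the paired arrows ending at $i$. Thus $\sum_i\pp c_i=\sum_b(b\tilde b-\tilde bb)$. Only the unpaired dotted arrows contribute to $q$, so $q(\dd)\ge0$.

No $c_j$ occurs in the differential of a paired arrow; the argument is the one used in \cite[Section~4]{BD}. Indeed, suppose that a path $p'c_jp$ occurs in $\pp y$, with $y$ paired and $p'$ as short as possible, and let $y$ end at $i$. In the equation $\pp^2c_i=0$ the term $p'c_jp\tilde y$ has to cancel against a term of some $x\pp\tilde x$. This gives an occurrence of $c_j$ in $\pp\tilde x$ with a shorter left factor, a contradiction. Hence Proposition~\ref{trace} contains \cite[Theorem~4.1(1)]{BD}.

Finally, let $\La$ be a basic finite dimensional algebra with a complete set of primitive orthogonal idempotents $e_1,\dots,e_n$, and let $W$ be a finite dimensional $\La$-bimodule. For a finitely generated projective module $P$, the group $\GL(P,\La)$ acts on $\Hom_\La(P,W\otimes_\La P)$. The elements of these spaces are the representations of a Roiter box with $n$ vertices \cite{dr01}, whose Tits form is
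\[
 \dim\End_\La P-\dim\Hom_\La(P,W\otimes_\La P).
\]
Its bricks are the elements with stabilizer $\ko^\times$. So Theorem~\ref{main} gives the following.

\begin{coro}
Suppose that $\Hom_\La(P,W\otimes_\La P)$ has the same dimension as $\GL(P,\La)$ and contains an element with stabilizer $\ko^\times$. Then all orbits with this stabilizer, except at most $n-1$, belong to one rational family. There are no exceptions if, for all $i,j$,
\[
 \dim e_iWe_j+\dim e_jWe_i=\dim e_i\La e_j+\dim e_j\La e_i .
\]
\end{coro}

The last condition holds for the coadjoint action, $W=\La^*$, which is the case treated in \cite{BD}. It also holds for every twist of $\La^*$ by an automorphism of $\La$ fixing the $e_i$.

\begin{thebibliography}{99}

\bibitem{BPS} R.~Bautista, E.~P\'erez and L.~Salmer\'on, \emph{On generic bricks over tame algebras}, arXiv:2408.16127.

\bibitem{BD} L.~Bodnarchuk and Yu.~Drozd, \emph{One class of wild but brick-tame matrix problems}, J. Algebra \textbf{323} (2010), 3004--3019; arXiv:0903.4374.

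\bibitem{BDG} L.~Bodnarchuk, Yu.~Drozd and G.-M.~Greuel, \emph{Simple vector bundles on plane degenerations of an elliptic curve}, arXiv:0903.4966.

\bibitem{CB88} W.~Crawley-Boevey, \emph{On tame algebras and bocses}, Proc. London Math. Soc. \textbf{56} (1988), 451--483.

\bibitem{DR} V.~Dlab and C.~M.~Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. \textbf{173} (1976).

\bibitem{dr79} Yu.~Drozd, \emph{Tame and wild matrix problems}, in: Representations and Quadratic Forms, Institute of Mathematics, Kiev, 1979, 39--74.

\bibitem{dr01} Yu.~Drozd, \emph{Reduction algorithm and representations of boxes and algebras}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{23} (2001), 97--125.

\bibitem{Ig} J.~Igusa, \emph{On a theorem of Lueroth}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{26} (1951), 251--253.

\bibitem{MP} K.~Mousavand and C.~Paquette, \emph{On the bricks (Schur representations) of finite dimensional algebras}, arXiv:2508.11789.

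\bibitem{MP26} K.~Mousavand and C.~Paquette, \emph{Brick infinite algebras admit infinitely many non-$\tau$-rigid bricks}, arXiv:2606.27063.

\bibitem{Ri76} C.~M.~Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem{Ri80} C.~M.~Ringel, \emph{The rational invariants of the tame quivers}, Invent. Math. \textbf{58} (1980), 217--239.

\bibitem{Sch91} A.~Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. \textbf{43} (1991), 385--395.

\bibitem{Sch01} A.~Schofield, \emph{Birational classification of moduli spaces of representations of quivers}, Indag. Math. \textbf{12} (2001), 407--432.

\end{thebibliography}

\end{document}
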